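\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}[tm]{Proposition}
\newtheorem{lemma}[tm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\id}{\mathrm{I}}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\begin{abstract}
We extend the duality theory of Gabor frames to every square-integrable
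representation of a nilpotent Lie group and every lattice in its phase
space. The adjoint lattice is replaced by a quasi-lattice of unitary
operators, or alternatively by the quantized functions on a nilmanifold.
This gives Janssen's representation, the Wexler-Raz relations, the
Ron-Shen duality principle, and a characterization of frames without
inequalities. A smooth adjoint lattice of the classical kind exists only
for the Heisenberg group. For arbitrary locally compact groups the role of
the adjoint lattice is played by the automorphic spectrum.
\end{abstract}

\title[Duality for Coherent Frames]{The Duality Principle for Lattices in
Nilpotent Phase Spaces and the Quantization of Nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42C15, 22E27, 22E40, 46L10}
\keywords{nilpotent Lie group, square-integrable representation, coherent
frame, adjoint lattice, duality principle, Weyl-Pedersen calculus, coorbit
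space}
\maketitle

\section{Introduction}

The structure theory of Gabor frames rests on the adjoint lattice. To a
lattice $\Lambda\subseteq\bR^{2d}$ one associates the lattice
$\Lambda^\circ$ of all time-frequency shifts that commute with the shifts
along $\Lambda$. The frame operator is a series of shifts along
$\Lambda^\circ$, dual windows are characterized by biorthogonality on
$\Lambda^\circ$, and a window generates a frame over $\Lambda$ exactly when
it generates a Riesz sequence over
$\Lambda^\circ$~\cite{DLL,Jan,Rie88,RS,WR}. These facts are known
collectively as duality theory. They hold on all locally compact abelian
groups~\cite{JL}.

In this paper we develop duality theory for an arbitrary representation
$\pi$ of a nilpotent Lie group $G$ that is square-integrable modulo the
center $Z$, and for an arbitrary lattice in $G/Z$.

There are two reasons to do so. (i) Gr\"ochenig~\cite{Gro21} proposed to
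regard $G/Z$ as the phase space of a generalized time-frequency analysis,
and he showed that it leads to new function spaces. Much of Gabor analysis
has since been carried over to this setting, including the density
theorem~\cite{Bek,RvV}, existence theorems for smooth lattice
frames~\cite{BEV}, and the Balian-Low theorem~\cite{EvV}. Duality theory is
missing from this list, and for a good reason. Unless $G/Z$ is abelian, too
few phase-space shifts commute with a lattice, so the obvious candidate for
the adjoint lattice does not work.

(ii) Dutkay, Han, and Larson~\cite{DHL} asked how far the duality principle
extends to non-abelian groups. Their theorem requires a second
representation that generates the commutant of the first. When the
commutant is a hyperfinite factor, such a representation exists for
abstract reasons, but it bears no relation to phase space or to the
smoothness of the window. In the same way, the Hilbert module
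of~\cite{BEV} determines the algebra of frame operators only abstractly.
What is needed is a description of the commutant in terms of the group and
the lattice.

We give two such descriptions. Let $\dim G/Z=2d$. In
Theorem~\ref{tm:main} we construct $2d$ unitary operators
$U_1,\dots,U_{2d}$ that are dual to a Malcev basis of the lattice, in the
sense of the canonical commutation relations. All of duality theory holds,
for arbitrary windows, with the adjoint lattice replaced by the
quasi-lattice
$$
\{U_1^{j_1}\cdots U_{2d}^{j_{2d}}: j\in\bZ^{2d}\}\,.
$$
In Theorem~\ref{tm:quant} we show that the Weyl-Pedersen calculus maps
$L^2$ of the nilmanifold $\Lambda\backslash(G/Z)$ unitarily onto $L^2$ of
the commutant. The eigenfunctions of the Laplacian then yield a second
replacement of the adjoint lattice, which acts on all coorbit spaces. It
follows that a Schwartz window generates a frame if and only if no periodic
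distribution, read as a symbol, annihilates it (Theorem~\ref{tm:noineq}).
For the Heisenberg group both constructions give the adjoint lattice. For
all other groups no projective representation of $\bZ^{2d}$ has all of its
classical properties (Theorem~\ref{tm:rigid}).

The idea is to view $\Lambda^\circ$ as the spectrum of the torus
$\bR^{2d}/\Lambda$ and not as a subset of phase space. In this form it
makes sense for every locally compact group (Theorem~\ref{tm:general}). A
nilmanifold is a tower of circle bundles, and the main step is to show that
each of these bundles has a unitary section after quantization.

Several tools are borrowed. The trace on the commutant is
classical~\cite{GHJ}, and its use for frames goes back
to~\cite{Bek,DLL,Rie88}. The calculus is due to Pedersen~\cite{Ped}. The
description of a commutant as a quantization of the quotient space is due
to R\u{a}dulescu~\cite{Rad} in the case of Fuchsian groups. Related
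deformations of function algebras appear in~\cite{BGNT,Rie89}.

Two limitations should be stated. The operators $U_k$ come from the
comparison of projections, and we have formulas for them only in examples.
They need not preserve the Schwartz class, and we have not decided whether
a smooth choice is ever possible beyond the Heisenberg group.

The paper is organized as follows. Section~2 treats arbitrary locally
compact groups. Section~3 contains the duality principle for nilpotent
groups. Section~4 works out three examples. Section~5 deals with smooth
windows. The standard facts about the trace are proved in the appendix.

Inner products are linear in the first variable, and $h\otimes g$ is the
operator $f\mapsto\langle f,g\rangle h$.

\section{Coherent Frames}

Let $S$ be a second countable locally compact group with a lattice
$\Lambda$. In particular, $S$ is unimodular. Let $\pi$ be an irreducible,
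square-integrable, projective unitary representation of $S$ on $\cH$ with
$\pi(e)=\id$. We normalize the Haar measure so that the formal dimension is
one. Thus
\begin{equation}\label{eq:orth}
\int_S\langle f_1,\pi(x)g_1\rangle\,\overline{\langle f_2,\pi(x)g_2\rangle}
\,dx=\langle f_1,f_2\rangle\,\overline{\langle g_1,g_2\rangle}\,.
\end{equation}
The formula $\alpha_x(T)=\pi(x)T\pi(x)^*$ defines an action of $S$ on
operators. Let $X=\Lambda\backslash S$, let $d\dot x$ be its invariant
probability measure, and let $v$ be the covolume of $\Lambda$, so that
\begin{equation}\label{eq:weil}
\int_SF(x)\,dx=v\int_X\sum_{\lambda\in\Lambda}F(\lambda x)\,d\dot x\,.
\end{equation}
We fix a unit vector $u\in\cH$.

\subsection{Frames and frame operators}
A window $g\in\cH$ generates the coherent system
$\cG(g,\Lambda)=(\pi(\lambda)g)_{\lambda\in\Lambda}$, with coefficient
operator $C_gf=(\langle f,\pi(\lambda)g\rangle)_{\lambda\in\Lambda}$. It is
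a frame with bounds $A,B>0$ if
$$
A\|f\|^2\le\|C_gf\|_{\ell^2}^2\le B\|f\|^2\qquad\text{for all }f\in\cH\,.
$$
If the upper estimate holds, we call $g$ a Bessel vector. A family $(g_j)$
is a Riesz sequence with bounds $A,B$ if
$A\|c\|^2\le\|\sum c_jg_j\|^2\le B\|c\|^2$ for all finitely supported $c$.
For Bessel vectors $g,h$ the frame operator is
$$
S_{g,h}=C_h^*C_g=\sum_{\lambda\in\Lambda}\alpha_\lambda(h\otimes g)\,,
$$
and $h$ is a dual window of $g$ if $S_{g,h}=\id$.

\subsection{The trace}
All frame operators belong to the von Neumann algebra
$\cN=\pi(\Lambda)'$. For $T\in\cN$ set
$$
\tau(T)=\int_X\langle T\pi(x)u,\pi(x)u\rangle\,d\dot x\,.
$$

\begin{lemma}\label{lem:trace}
(i) $\tau$ is a faithful normal tracial state on $\cN$. For $T\in\cN$ and
every trace class operator $K$ we have
\begin{equation}\label{eq:mean}
\int_X\tr\big(T\alpha_x(K)\big)\,d\dot x=\tau(T)\,\tr K\,.
\end{equation}

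(ii) For all $g\in\cH$ and $T\in\cN$ we have
\begin{equation}\label{eq:unfold}
\|Tg\|^2=v\int_X\|C_gT^*\pi(x)u\|^2\,d\dot x\,.
\end{equation}

(iii) For every $g\in\cH$ the operator $C_g$ is closed and densely defined
on its maximal domain, and the spectral projections of $C_g^*C_g$ belong
to $\cN$. The Bessel vectors are dense in $\cH$.

(iv) For Bessel vectors $g,h$ and $T\in\cN$ we have
\begin{equation}\label{eq:coef}
\tau(T^*S_{g,h})=v\inv\langle h,Tg\rangle\,.
\end{equation}
\end{lemma}

The proof is in the appendix. We write $L^2(\cN)$ for the completion of
$\cN$ in the norm $\|T\|_2=\tau(T^*T)^{1/2}$.

\subsection{Adjoint systems}
An \emph{adjoint system} is an orthonormal basis $(T_j)_{j\in J}$ of
$L^2(\cN)$ that consists of elements of $\cN$ and contains $T_0=\id$. The
time-frequency shifts along $\Lambda^\circ$ are the model. The next
proposition isolates the soft part of duality theory, in the spirit
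of~\cite{DLL,DHL}. Its last statement needs the condition
\begin{equation}\label{eq:total}
\text{the ranges of the $C_f$, with $f$ a Bessel vector, span a dense
subspace of }\ell^2(\Lambda).
\end{equation}

\begin{prop}\label{prop:soft}
Let $(T_j)$ be an adjoint system and $g\in\cH$.

(i) $\cG(g,\Lambda)$ is a frame with bounds $A,B$ if and only if $(T_jg)$
is a Riesz sequence with bounds $vA,vB$. The two upper estimates are
equivalent on their own.

(ii) For Bessel vectors $f,g,h$ we have, with convergence in $\cH$,
$$
S_{g,h}f=v\inv\sum_{j}\langle h,T_jg\rangle\,T_jf\,.
$$

(iii) Bessel vectors $g,h$ satisfy $S_{g,h}=\id$ if and only if
$\langle h,T_jg\rangle=v\,\delta_{j,0}$ for all $j$.

(iv) Assume \eqref{eq:total}. Then $\cG(g,\Lambda)$ is a Riesz sequence
with bounds $A,B$ if and only if $(T_jg)$ is a frame with bounds $vA,vB$.
\end{prop}

\begin{proof}
(i) If $\cG(g,\Lambda)$ is a frame, then \eqref{eq:unfold} and the trace
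property give
\begin{equation}\label{eq:riesz}
vA\,\|T\|_2^2\le\|Tg\|^2\le vB\,\|T\|_2^2
\end{equation}
for all $T\in\cN$. The upper estimate uses only the upper frame bound. For
$T=\sum c_jT_j$ this is the Riesz property.

Conversely, assume \eqref{eq:riesz} on the span of the $T_j$. Let
$T\in\cN$ and let $R_n$ be elements of this span with $\|R_n-T\|_2\to0$.
Then $R_ng$ converges in $\cH$. Its limit is $Tg$, because for every Bessel
vector $f$
$$
|\langle(R_n-T)g,f\rangle|\le\|g\|\,\|(R_n-T)^*f\|\le C\,\|R_n-T\|_2\,.
$$
So \eqref{eq:riesz} holds on all of $\cN$. Let $E$ be the spectral
projection of $C_g^*C_g$ for $[B',\infty)$, where $B'>B$. By
\eqref{eq:unfold} we have $\|Eg\|^2\ge vB'\tau(E)$, hence $E=0$. If $E$
belongs to $[0,A']$ with $A'<A$, then $\|Eg\|^2\le vA'\tau(E)$, and again
$E=0$. Thus the spectrum of $C_g^*C_g$ lies in $[A,B]$.

(ii) and (iii) By \eqref{eq:coef} the orthogonal expansion of $S_{g,h}$ in
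$L^2(\cN)$ is
\begin{equation}\label{eq:janssen}
S_{g,h}=v\inv\sum_j\langle h,T_jg\rangle\,T_j\,.
\end{equation}
This proves (iii). It also proves (ii), since $T\mapsto Tf$ is bounded for
the norm $\|\cdot\|_2$.

(iv) The upper Riesz bound and the upper frame bound of a family are the
same condition. By (i) we may therefore assume that $g$ is a Bessel vector
and consider only the lower bounds. Let $\sigma$ be the cocycle of $\pi$,
and let $\cR$ be the commutant of the left regular $\sigma$-representation
on $\ell^2(\Lambda)$. It carries the trace
$t(R)=\langle R\delta_e,\delta_e\rangle$. For a Bessel vector $f$ the
operator $C_f^*$ intertwines the regular representation with
$\pi|_\Lambda$. Hence the Gramian $M_f=C_fC_f^*$ lies in $\cR$, and
$t(M_f)=\|f\|^2$. By \eqref{eq:janssen} and \eqref{eq:coef},
\begin{equation}\label{eq:figa}
\sum_j|\langle f,T_jg\rangle|^2=v^2\|S_{g,f}\|_2^2
=v\,\langle f,S_{g,f}\,g\rangle=v\,t(M_gM_f)\,.
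\end{equation}
If $M_g\ge A$, the right side is at least $vA\|f\|^2$. Since Bessel vectors
are dense, $(T_jg)$ has the lower frame bound $vA$.

Otherwise the spectral projection $E\in\cR$ of $M_g$ for some interval
$[0,A']$ with $A'<A$ is non-zero. By \eqref{eq:total} there is a Bessel
vector $k$ with $EC_k\ne0$. Put $f=C_k^*E\delta_e$. Then $C_f^*=C_k^*E$, so
$f$ is a non-zero Bessel vector with $M_f=EM_kE$. For this $f$ the right
side of \eqref{eq:figa} is at most $vA'\|f\|^2$.
\end{proof}

\subsection{Where is the adjoint lattice?}
Proposition~\ref{prop:soft} is useful only if one knows an adjoint system.
The following form of Frobenius reciprocity shows where to look.

Let $\rho$ be the representation of $S$ on $L^2(X)$ by right translation.
For a closed invariant subspace $E\subseteq L^2(X)$, let
$\Hom_S(\pi,E\otimes\pi)$ be the space of bounded operators
$\cH\to E\otimes\cH$ that intertwine $\pi$ and $\rho\otimes\pi$. By Schur's
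lemma it is a Hilbert space, with
$\langle K_1,K_2\rangle=\langle K_1u,K_2u\rangle$. For $a\in L^\infty(X)$
and a trace class operator $K$ we define the periodic localization operator
$$
Q(a,K)=\int_Sa(\Lambda x)\,\alpha_x(K)\,dx\,.
$$
By \eqref{eq:orth} the integral converges weakly,
$\|Q(a,K)\|\le\|a\|_\infty\tr|K|$, and $Q(a,K)\in\cN$.

\begin{tm}\label{tm:general}
(i) For $T\in\cN$ put $(J_Tf)(\Lambda x)=\alpha_{x\inv}(T)f$. The map
$T\mapsto J_T$ extends to a unitary operator
$$
L^2(\cN)\longrightarrow\Hom_S\big(\pi,L^2(X)\otimes\pi\big)\,.
$$
The operators $Q(a,k\otimes u)$, with $a\in L^\infty(X)$ and $k\in\cH$,
span a dense subspace of $L^2(\cN)$.

(ii) Let $X$ be compact and let $L^2(X)=\bigoplus_{i\ge0}E_i$ be a
decomposition into irreducible subspaces with $E_0=\bC1$. Then there is an
adjoint system that consists of
$\dim\Hom_S(\pi,E_i\otimes\pi)$ operators for each $i$. Those belonging to
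$i$ are finite sums of operators $Q(a,k\otimes u)$ with $a\in E_i$.
\end{tm}

\begin{proof}
(i) The identity $\pi(y)\alpha_{(xy)\inv}(T)=\alpha_{x\inv}(T)\pi(y)$ shows
that $J_T$ intertwines. By \eqref{eq:mean},
$\|J_Tf\|^2=\tau(T^*T)\|f\|^2$, so $T\mapsto J_T$ is an isometry.

Let $Q=Q(a,k\otimes u)$. Then
$$
J_Qu=\int_S\langle u,\pi(y)u\rangle\,(\rho\otimes\pi)(y)(a\otimes k)\,dy
$$
in the weak sense. For an arbitrary intertwiner $K$ put
$w=K^*(a\otimes k)$. Using \eqref{eq:orth} we obtain
\begin{equation}\label{eq:frob}
\langle J_Q,K\rangle=\int_S\langle u,\pi(y)u\rangle\,
\langle\pi(y)w,u\rangle\,dy=\langle w,u\rangle=\langle a\otimes k,Ku\rangle\,.
\end{equation}
If $K$ is orthogonal to all $J_Q$, then $Ku=0$ and hence $K=0$. This proves
both assertions.

(ii) The space in (i) is the orthogonal sum of the spaces
$\Hom_S(\pi,E_i\otimes\pi)$. Continuous functions are dense in $E_i$, as
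one sees by convolving with $C_c(S)$. By \eqref{eq:frob}, the $J_Q$ with
continuous $a\in E_i$ are orthogonal to all summands other than the $i$-th,
and they span a dense subspace of the $i$-th. Apply the Gram-Schmidt
procedure in each summand. For $i=0$ we obtain the identity operator.
\end{proof}

Thus the adjoint lattice is replaced by the set of automorphic
representations $E_i$ for which $E_i\otimes\pi$ contains $\pi$, counted
with multiplicity.

\section{Nilpotent groups}\label{sec:nil}

Now let $G$ be a simply connected nilpotent Lie group with center $Z$, and
let $\pi$ be an irreducible unitary representation that is
square-integrable modulo $Z$. The phase space is $S=G/Z$, with Lie algebra
$\fs=\fg/\fz$ of dimension $n=2d>0$. A smooth section $S\to G$ turns $\pi$
into a projective representation of $S$. Every lattice
$\Lambda\subseteq S$ is cocompact, and $X$ is a nilmanifold. We realize
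$\pi$ on $L^2(\bR^d)$, so that the space of smooth vectors is
$\cH^\infty=\cS(\bR^d)$, and we take $u\in\cH^\infty$. An operator is
called \emph{smoothing} if its kernel lies in $\cS(\bR^{2d})$.

\subsection{The Weyl-Pedersen calculus}
The coadjoint orbit of $\pi$ is an affine space
$\cO=\ell+\fz^\perp$~\cite{MW}. The map $x\mapsto\mathrm{Ad}^*(x)\ell$ is a
polynomial diffeomorphism from $S$ onto $\cO$ with polynomial inverse. We
use it to identify $S$ and $\cO$ as measure spaces. For $b\in\cS(\cO)$ and
$Y\in\fg$ put
$$
\hat b(Y)=\int_\cO b(\xi)e^{-2\pi i\xi(Y)}\,d\xi\,,\qquad
\Op(b)=\int_{\fg/\fz}\hat b(Y)\,\pi(\exp Y)\,dY\,.
$$
We use the following facts from~\cite{Ped}; see also \cite[Ch.~4]{CG}
and~\cite{BB}. The map $\Op$ is a topological isomorphism from $\cS(S)$
onto the smoothing operators, and with our normalization of the Haar
measure
\begin{align}
\tr\big(\Op(a)\Op(b)^*\big)&=\int_Sa(x)\overline{b(x)}\,dx\,,
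\label{eq:moyal}\\
\tr\big(\pi(\exp Y)\Op(b)\big)&=\hat b(-Y)\,,\label{eq:inv}\\
\alpha_y\big(\Op(b)\big)&=\Op\big(b(y\inv\,\cdot\,)\big)\,.\label{eq:cov}
\end{align}
By \eqref{eq:moyal} and duality, every $a\in\cS'(S)$ defines an operator
$\Op(a)$ from $\cS(\bR^d)$ to $\cS'(\bR^d)$. The Wigner distribution
$W(h,g)$ is the symbol of $h\otimes g$. Representation coefficients of
smooth vectors decay rapidly on $S$ \cite[Thm.~4.5.11]{CG}. By Schur's
test for the Gramian, smooth vectors are Bessel vectors.

\begin{lemma}\label{lem:total}
The sequences $C_gh$ with $g,h\in\cH^\infty$ span a dense subspace of
$\ell^1(\Lambda)$. In particular, \eqref{eq:total} holds.
\end{lemma}

\begin{proof}
By \eqref{eq:inv} the map $K\mapsto(\tr(\pi(\lambda)^*K))_\lambda$ is
continuous from the smoothing operators to $\ell^1(\Lambda)$. Its range
contains every $\delta_\lambda$, since $\hat b$ can be supported, modulo
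$\fz$, near any given point. It sends $h\otimes g$ to $C_gh$, and these
operators span a dense subspace of the smoothing operators.
\end{proof}

\subsection{The adjoint quasi-lattice}
Choose a strong Malcev basis $Y_1,\dots,Y_n$ of $\fs$ that is strongly
based on $\Lambda$ \cite[Thm.~5.1.6]{CG}. This means that each
$\fs_k=\mathrm{span}\{Y_1,\dots,Y_k\}$ is an ideal and that
$\Lambda=\exp(\bZ Y_1)\cdots\exp(\bZ Y_n)$. Note that
$[\fs,\fs_k]\subseteq\fs_{k-1}$.

\begin{tm}[Duality principle]\label{tm:main}
There exist unitary operators $U_1,\dots,U_n$ on $\cH$ that commute with
$\pi(\Lambda)$ and satisfy
\begin{equation}\label{eq:ccr}
\pi(\exp tY_i)\,U_k=e^{2\pi i t\,\delta_{i,k}}\,U_k\,\pi(\exp tY_i)
\qquad\text{for }1\le i\le k\le n,\ t\in\bR\,.
\end{equation}
For every such choice, the operators $U^j=U_1^{j_1}\cdots U_n^{j_n}$,
$j\in\bZ^n$, form an adjoint system. Consequently the following holds for
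all $g\in\cH$.

(i) \emph{Ron-Shen duality:} $\cG(g,\Lambda)$ is a frame with bounds $A,B$
if and only if $(U^jg)_{j\in\bZ^n}$ is a Riesz sequence with bounds
$vA,vB$. The same is true with ``frame'' and ``Riesz sequence''
interchanged.

(ii) \emph{Janssen's representation:} If $f,g,h$ are Bessel vectors, then
$$
\sum_{\lambda\in\Lambda}\langle f,\pi(\lambda)g\rangle\,\pi(\lambda)h
=v\inv\sum_{j\in\bZ^n}\langle h,U^jg\rangle\,U^jf\,.
$$

(iii) \emph{Wexler-Raz relations:} If $g,h$ are Bessel vectors, then $h$ is
a dual window of $g$ if and only if
$\langle h,U^jg\rangle=v\,\delta_{j,0}$ for all $j\in\bZ^n$.
\end{tm}

\begin{proof}
Put $S_k=\exp\fs_k$ and $H_k=\Lambda S_k$. These are closed subgroups with
$H_0=\Lambda$ and $H_n=S$, and $S_k$ is open in $H_k$. The element
$\exp tY_k$ is central modulo $S_{k-1}$, and it lies in $H_{k-1}$ exactly
when $t\in\bZ$. Hence $H_{k-1}$ is normal in $H_k$, and
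$$
\chi_k(y\exp tY_k)=e^{2\pi it}\qquad(y\in H_{k-1})
$$
is a character of $H_k$. The requirements on $U_k$ amount to
\begin{equation}\label{eq:eigen}
\alpha_y(U_k)=\chi_k(y)\,U_k\qquad\text{for all }y\in H_k\,.
\end{equation}
So we have to show that the restrictions of $\pi$ and $\chi_k\pi$ to $H_k$
are unitarily equivalent. In the first two steps $k$ is fixed.

\emph{Step 1. Two test operators.} Let $D\subseteq S$ be a relatively
compact fundamental domain for $\Lambda$. We claim that there are trace
class operators $K,K'$ of trace one such that
\begin{equation}\label{eq:test}
\chi_k(y)\,\tr\big(\pi(y)\alpha_x(K)\big)=\tr\big(\pi(y)\alpha_x(K')\big)
\qquad\text{for all }y\in H_k,\ x\in D\,.
\end{equation}
Since $S_k$ is open in $H_k$ and $D$ is relatively compact, there is a
symmetric neighborhood $V$ of $0$ in $\fs$ with
$$
H_k\cap x\,(\exp V)\,x\inv\subseteq S_k\qquad\text{for all }x\in D\,.
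$$
Choose $b\in\cS(\cO)$ such that $\hat b(0)=1$ and $\hat b(Y)=0$ unless
$Y+\fz\in V$. Let $\eta\in\fs^*=\fz^\perp$ be given by
$\eta(Y_i)=\delta_{i,k}$. Translation by $\eta$ preserves $\cO$, because
the orbit is flat. Set $K=\Op(b)$ and $K'=\Op(b(\,\cdot-\eta))$. By
\eqref{eq:inv} both operators have trace one, and for all $z\in S$
\begin{equation}\label{eq:shift}
\tr\big(\pi(z)K'\big)=e^{2\pi i\eta(\log z)}\,\tr\big(\pi(z)K\big)\,.
\end{equation}
Both sides vanish unless $z\in\exp V$.

Let $y\in H_k$, $x\in D$, and $z=x\inv yx$. Then
$\alpha_{x\inv}(\pi(y))$ is a scalar multiple of $\pi(z)$. If
$y\notin S_k$, then $z\notin\exp V$, and both sides of \eqref{eq:test} are
zero. If $y\in S_k$, then $\log z-\log y\in\fs_{k-1}$, so that
$$
e^{2\pi i\eta(\log z)}=e^{2\pi i\eta(\log y)}=\chi_k(y)\,.
$$
Now \eqref{eq:test} follows from \eqref{eq:shift}.

\emph{Step 2. Existence of $U_k$.} Consider the projective representation
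$\tilde\pi(y)=\pi(y)\oplus\chi_k(y)\pi(y)$ of $H_k$ on $\cH\oplus\cH$, and
let $\cP$ be its commutant. Since $\chi_k$ is trivial on $\Lambda$, the
algebra $\cP$ consists of $2\times2$ matrices over $\cN$. It therefore has
the faithful normal finite trace $\tilde\tau(T)=\tau(T_{11})+\tau(T_{22})$.
It contains the projections $E_1,E_2$ onto the two summands.

Let $R$ be in the center of $\cP$. Then $R=R_1\oplus R_2$ with
$R_1,R_2\in\cN$. By the double commutant theorem, $R$ lies in the
ultraweak closure of the span of $\tilde\pi(H_k)$. Both sides of
\eqref{eq:test} are ultraweakly continuous linear functionals of
$\tilde\pi(y)$, and so
$$
\tr\big(R_2\,\alpha_x(K)\big)=\tr\big(R_1\,\alpha_x(K')\big)\qquad
\text{for all }x\in D\,.
$$
We integrate over $D$ and use \eqref{eq:mean}. The result is
$\tau(R_2)=\tau(R_1)$, that is,
\begin{equation}\label{eq:central}
\tilde\tau(RE_1)=\tilde\tau(RE_2)\qquad\text{for every central }R\in\cP\,.
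\end{equation}
The comparison theorem \cite[Thm.~6.2.7]{KR} gives a central projection $R$
such that $RE_1$ is equivalent to a subprojection of $RE_2$, and
$(\id-R)E_2$ is equivalent to a subprojection of $(\id-R)E_1$. By
\eqref{eq:central} and the faithfulness of $\tilde\tau$, neither
subprojection is proper. Thus $\cP$ contains a partial isometry from $E_2$
onto $E_1$. Its only non-zero entry is a unitary operator $U_k$ on $\cH$
with $\pi(y)U_k=\chi_k(y)U_k\pi(y)$ for $y\in H_k$. This is
\eqref{eq:eigen}.

\emph{Step 3. The basis property.} Let $U_1,\dots,U_n$ be any unitary
operators satisfying \eqref{eq:eigen}, and put $\cN_k=\pi(H_k)'$. Then
$\cN_0=\cN$, $\cN_n=\bC\id$, and $U_k\in\cN_{k-1}$. The automorphisms
$\beta_t=\alpha_{\exp tY_k}$ define an action of $\bR/\bZ$ on $\cN_{k-1}$
with fixed point algebra $\cN_k$.

This action preserves $\tau$. Indeed,
$\exp(-tY_k)\,x\in S_{k-1}\,x\exp(-tY_k)$, and $T\in\cN_{k-1}$ commutes
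with $\pi(S_{k-1})$. So the integrand defining $\tau(\beta_tT)$ is a right
translate of the integrand defining $\tau(T)$. Consequently $\beta$ extends
to a continuous unitary representation of $\bR/\bZ$ on the closure
$L^2(\cN_{k-1})$ of $\cN_{k-1}$ in $L^2(\cN)$.

For $T\in\cN_{k-1}$ the Fourier coefficient
$T^{(m)}=\int_0^1e^{-2\pi imt}\beta_t(T)\,dt$ lies in $\cN_{k-1}$, and
$U_k^{-m}T^{(m)}$ is fixed by $\beta$. The decomposition into eigenspaces
is therefore
$$
L^2(\cN_{k-1})=\bigoplus_{m\in\bZ}U_k^m\,L^2(\cN_k)\,.
$$
Left multiplication by $U_k^m$ is an isometry. By induction on $k$ the
products $U^j$ form an orthonormal basis of $L^2(\cN)$.

Assertions (i)--(iii) now follow from Proposition~\ref{prop:soft} and
Lemma~\ref{lem:total}.
\end{proof}

\begin{rem}
1. Since the $U^j$ are unitary, \eqref{eq:janssen} yields Janssen's test.
If $g$ is a Bessel vector and
$\varepsilon=\sum_{j\ne0}|\langle g,U^jg\rangle|<\|g\|^2$, then
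$\cG(g,\Lambda)$ is a frame with bounds $v\inv(\|g\|^2\pm\varepsilon)$.

2. Phase-space shifts alone do not suffice. If $\pi(x)\in\cN$, then $x$
commutes with $\Lambda$, because $\pi(z)$ is a scalar only for $z=e$. Since
$\log\Lambda$ spans $\fs$, the element $x$ is central. Then
$\alpha_y(\pi(x))$ equals $\pi(x)$ times a character of $y$, so $\pi(x)$ is
fixed by $\alpha_y$ for all $y\in[S,S]$. If $S$ is not abelian, we may
choose the basis with $Y_1\in[\fs,\fs]$. Then every such $\pi(x)$ lies in
$\cN_1$ and is orthogonal to all $U^j$ with $j_1\ne0$.
\end{rem}

\section{Concrete examples}

\subsection{The Heisenberg group}
Here $S=\bR^{2d}$ and $\pi(x)$ is a time-frequency shift. If
$Y_1,\dots,Y_{2d}$ is a basis of $\Lambda$, then \eqref{eq:ccr} holds for
the shifts along the symplectically dual basis. Up to phase factors, the
$U^j$ are the shifts along $\Lambda^\circ$, and Theorem~\ref{tm:main} is
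the classical duality theory. In Theorem~\ref{tm:general} the spaces $E_i$
are spanned by the characters $\chi$ of the torus $X$. Each satisfies
$\chi\otimes\pi\simeq\pi$ and contributes the same shift.

\subsection{The group $G_{5,3}$}
This is the first example in~\cite{Gro21} that leads to new function
spaces. Its phase space is $\bR^4$ with the multiplication
$$
x\cdot y=(x_2+y_2+x_5y_4,\;x_3+y_3,\;x_4+y_4,\;x_5+y_5)\,.
$$
For $\theta>0$ it acts on $L^2(\bR^2)$, up to a phase factor, by
$$
\pi_\theta(x)f(s,t)=\exp\Big(2\pi i\theta\big(x_4s-x_2t+\tfrac12x_4t^2\big)
\Big)f(s-x_3,t-x_5)\,.
$$
Let $\Lambda=\bZ^4$. The normalized Haar measure is $\theta^2dx$, so
$v=\theta^2$. We take the coordinate directions $x_2,x_3,x_4,x_5$, in this
order, as the Malcev basis. With $\{t\}$ denoting the fractional part, set
\begin{align*}
U_1f(s,t)&=f\Big(s-\frac{\{t\}}{\theta}-\frac1{2\theta^2},\;
t+\frac1\theta\Big)\,,&
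U_2f(s,t)&=e^{-2\pi is}f(s,t)\,,\\
U_3f(s,t)&=f\Big(s-\frac1\theta,\;t\Big)\,,&
U_4f(s,t)&=e^{-2\pi it}f(s,t)\,.
\end{align*}
These operators satisfy the conditions of Theorem~\ref{tm:main}. For
$U_2,U_3,U_4$ this is immediate. The change of variables in $U_1$ preserves
Lebesgue measure and commutes with integer translations. It increases
$\theta t$ by $1$, and it increases $\theta(s+t^2/2)$ by the integer
$\lfloor t\rfloor$. So $U_1$ commutes with $\pi_\theta(\Lambda)$ and
satisfies \eqref{eq:ccr}. Only $U_3$ and $U_4$ are phase-space shifts, and
$U_1$ does not preserve continuity.

Let $g=\phi\otimes\phi$ be the product of two Gaussians
$\phi(t)=e^{-\pi t^2}$, and let $\theta<1$. The Gabor system of $\phi$ over
$\bZ\times\theta\bZ$ is a frame, with bounds $A,B$ say~\cite{Lyu,SW}. In
$\sum_\lambda|\langle f,\pi_\theta(\lambda)g\rangle|^2$ we sum first over
$x_2,x_5$, where the chirp $e^{\pi i\theta x_4t^2}$ is a fixed unitary
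operator, and then over $x_3,x_4$. This shows that $\cG(g,\Lambda)$ is a
frame with bounds $A^2,B^2$. By Theorem~\ref{tm:main} the cut and sheared
Gaussians $U^jg$, $j\in\bZ^4$, form a Riesz sequence with bounds
$\theta^2A^2$ and $\theta^2B^2$.

\subsection{Fuchsian groups}
This example illustrates Theorem~\ref{tm:general} outside the nilpotent
class; compare~\cite{Rad}. Let $S=\mathrm{PSU}(1,1)$ act on the weighted
Bergman space of the disc $\bD$ with reproducing kernel
$(1-z\bar w)^{-\nu}$, where $\nu>1$. Let $u=1$ and let $\Lambda$ be
cocompact. For the metric of curvature $-1$ we have
$v=\frac{\nu-1}{4\pi}\,\mathrm{area}(\Lambda\backslash\bD)$.

The operator $Q(a,u\otimes u)$ is the Toeplitz operator $T_\varphi$ whose
symbol $\varphi$ is the average of $a$ over the rotation group. A bounded
operator is determined by its Berezin symbol, so the operators
$\alpha_y(u\otimes u)$ span a dense subspace of the trace class. Since
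$Q(a,\alpha_y(K))=Q(\rho(y\inv)a,K)$, Theorem~\ref{tm:general}(i) shows
that the $T_\varphi$ are dense in $L^2(\cN)$. By \eqref{eq:frob},
$\tau(T_\psi^*T_\varphi)=\langle\mathrm B\varphi,\psi\rangle$, where
$\mathrm B$ is the Berezin transform.

Let $(\varphi_j)_{j\ge0}$ be an orthonormal basis of Maass forms on
$\Lambda\backslash\bD$, for the probability measure, with $\varphi_0=1$ and
eigenvalues $\frac14+r_j^2$. Berezin's formula~\cite{Ber} states that
$\mathrm B\varphi_j=b_j\varphi_j$ with
$$
b_j=\frac{\Gamma(\nu-\frac12+ir_j)\,\Gamma(\nu-\frac12-ir_j)}
{\Gamma(\nu)\,\Gamma(\nu-1)}>0\,.
$$
Hence $(b_j^{-1/2}T_{\varphi_j})$ is an adjoint system. In particular,
$\cG(g,\Lambda)$ is a frame if and only if
$(b_j^{-1/2}T_{\varphi_j}g)_{j\ge0}$ is a Riesz sequence.

\section{Smooth windows}

We return to the setting of Section~\ref{sec:nil} and construct an adjoint
system that respects smoothness. Put $\langle x\rangle=1+\mathrm{dist}(e,x)$
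for a left-invariant Riemannian metric on $S$, and
$V_uf(x)=\langle f,\pi(x)u\rangle$. The coorbit space $Co_\pi L^p_m$
of~\cite{Gro21} has the norm $\|m\,V_uf\|_{L^p(S)}$. Here
$1\le p\le\infty$, and the weight satisfies
$m(xy)\le C\,m(x)\langle y\rangle^N$ for some $C$ and $N$.

The periodization $Pb(\Lambda x)=\sum_\lambda b(\lambda x)$ is continuous
from $\cS(S)$ to $C^\infty(X)$. It has the continuous right inverse
$a\mapsto\psi a$, where $\psi\in C_c^\infty(S)$ satisfies $P\psi=1$. We
regard a distribution $a$ on $X$ as the tempered distribution on $S$ given
by $\langle a,b\rangle_S=v\,\langle a,Pb\rangle_X$. For functions this is
the usual lift, by \eqref{eq:weil}. Thus $\Op(a)$ is defined, and
\begin{equation}\label{eq:pair}
\langle\Op(a)g,h\rangle=v\,\langle a,PW(h,g)\rangle_X\qquad
\text{for }g,h\in\cH^\infty .
\end{equation}

\begin{tm}[Quantization of the nilmanifold]\label{tm:quant}
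(i) $\Op$ maps $C^\infty(X)$ continuously into the bounded operators on
every $Co_\pi L^p_m$. Its image is the $*$-algebra
$$
\cA=\{T\in\cN: T\cH^\infty\subseteq\cH^\infty\}\,.
$$

(ii) $\Op$ extends to a unitary operator from $L^2(X)$ onto $L^2(\cN)$.

(iii) Let $(e_j)_{j\ge0}$ be an orthonormal basis of eigenfunctions of the
Laplacian on $X$ with $e_0=1$. Then $(\Op(e_j))$ is an adjoint system. For
$g,h\in\cH^\infty$ we have
$$
S_{g,h}=\Op\big(PW(h,g)\big)
=v\inv\sum_j\langle h,\Op(e_j)g\rangle\,\Op(e_j)\,,
$$
and the series converges absolutely in the operator norm of every
$Co_\pi L^p_m$.
\end{tm}

\begin{proof}
(i) Let $K=\Op(b)$ be smoothing. The function
$\langle K\pi(y)u,\pi(x)u\rangle$ is a coefficient of smooth vectors for
the representation $\pi\otimes\bar\pi$ of $G\times G$. For every $N$ it is
therefore bounded by $\langle x\rangle^{-N}\langle y\rangle^{-N}$ times a
seminorm of $b$. We have
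$\langle y\inv x\rangle\le\langle\lambda\inv x\rangle
\langle\lambda\inv y\rangle$, and
$\sum_\lambda\langle\lambda\inv x\rangle^{-N}$ is bounded for large $N$. It
follows that
$$
\sum_{\lambda\in\Lambda}|\langle\alpha_\lambda(K)\pi(y)u,\pi(x)u\rangle|
\le p_N(b)\,\langle y\inv x\rangle^{-N}
$$
for every $N$, with a continuous seminorm $p_N$. By \eqref{eq:orth} and
Schur's test the series $P(K)=\sum_\lambda\alpha_\lambda(K)$ converges
weakly to an element of $\cN$, and
\begin{equation}\label{eq:dom}
|V_u(P(K)f)|\le p_N(b)\;|V_uf|*\langle\,\cdot\,\rangle^{-N}.
\end{equation}
So $P(K)$ is bounded on every $Co_\pi L^p_m$, with norm at most a seminorm
of $b$.

A vector $f$ is smooth if and only if $V_uf$ decays rapidly. For the
non-trivial direction, note that $f=\int V_uf(x)\pi(x)u\,dx$ and that every
seminorm of $\pi(x)u$ grows polynomially. By \eqref{eq:dom} we get
$P(K)\in\cA$. Moreover $P(K)=\Op(Pb)$ by \eqref{eq:cov}. Taking $b=\psi a$
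proves the continuity and the inclusion $\Op(C^\infty(X))\subseteq\cA$.

Conversely, let $T\in\cA$. By the closed graph theorem $T$ is continuous on
$\cH^\infty$, so $TK$ is smoothing whenever $K$ is. Since
$\id=\Op(1)=P(\Op(\psi))$, we obtain $T=P(T\Op(\psi))$, which lies in
$\Op(C^\infty(X))$. Finally $\cA$ is an algebra, and it is closed under
adjoints because $P(K)^*=P(K^*)$.

(ii) By \eqref{eq:weil} and \eqref{eq:orth}, $\tau(P(K))=v\inv\tr K$ for
every smoothing $K$. For $a\in C^\infty(X)$ and $b\in\cS(S)$ this gives
$$
\tau\big(\Op(a)\Op(Pb)^*\big)=v\inv\tr\big(\Op(a)\Op(b)^*\big)
=v\inv\int_Sa\,\bar b\,dx=\langle a,Pb\rangle_X\,.
$$
Thus $\Op$ is an isometry. For $a\in L^\infty(X)$ and $k\in\cH^\infty$ we
have $Q(a,k\otimes u)=P(K)$ with the smoothing operator
$K=\int_Da(\Lambda x)\alpha_x(k\otimes u)\,dx$. By
Theorem~\ref{tm:general}(i) the range of $\Op$ is dense.

(iii) The first assertion follows from (ii). We have
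$S_{g,h}=P(h\otimes g)=\Op(PW(h,g))$. The eigenfunction expansion of the
smooth function $PW(h,g)$ converges absolutely in every seminorm of
$C^\infty(X)$, and its coefficients are given by \eqref{eq:pair}. Now apply
(i).
\end{proof}

All of Proposition~\ref{prop:soft} applies to the system $(\Op(e_j))$. For
smooth windows the lower Riesz bound can be replaced by injectivity. For
the Heisenberg group a characterization of this kind is due to
Gr\"ochenig~\cite{Gro07}.

\begin{tm}[Frames without inequalities]\label{tm:noineq}
For $g\in\cH^\infty$ the following are equivalent.

(i) $\cG(g,\Lambda)$ is a frame for $\cH$.

(ii) There is $h\in\cH^\infty$ such that
$\sum_{\lambda\in\Lambda}W(h,g)(\lambda x)=1$ for all $x\in S$.

(iii) The map $h\mapsto PW(h,g)$ from $\cH^\infty$ to $C^\infty(X)$ is
onto.

(iv) If $a$ is a distribution on $X$ and $\Op(a)g=0$, then $a=0$.
\end{tm}

\begin{proof}
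(i) $\Rightarrow$ (ii). We use Wiener's lemma in the following
form~\cite{Sun}. For all large $N$, the matrices on $\Lambda$ with entries
$O(\langle\mu\inv\lambda\rangle^{-N})$ form an inverse-closed Banach
subalgebra of the bounded operators on $\ell^2(\Lambda)$. The Gramian $M_g$
belongs to all of these algebras, and its spectrum lies in
$\{0\}\cup[A,B]$. Let $F(z)=0$ near $0$ and $F(z)=1/z$ near $[A,B]$. By the
holomorphic functional calculus the sequence $c=F(M_g)\delta_e$ decays
rapidly. Therefore
$$
h=S_{g,g}\inv g=C_g^*c=\sum_\lambda c_\lambda\pi(\lambda)g
$$
is a smooth vector. Since $S_{g,h}=\id$, Theorem~\ref{tm:quant} gives
$PW(h,g)=1$.

(ii) $\Rightarrow$ (iii). We have $S_{g,h}=\id$. For $a\in C^\infty(X)$ it
follows that $\Op(a)=\Op(a)S_{g,h}=S_{g,\Op(a)h}$. Hence
$a=PW(\Op(a)h,g)$.

(iii) $\Rightarrow$ (iv). This follows from \eqref{eq:pair}.

(iv) $\Rightarrow$ (i). By \eqref{eq:pair} and the Hahn-Banach theorem, the
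functions $PW(h,g)$ are dense in $C^\infty(X)$. By
Theorem~\ref{tm:quant}(i) there is $h\in\cH^\infty$ with
$\|S_{g,h}-\id\|\le1/2$. Then $\|f\|\le2\|C_h\|\,\|C_gf\|$ for all
$f\in\cH$.
\end{proof}

For the Heisenberg group one adjoint system is at once unitary, smooth, and
a projective representation of $\bZ^{2d}$. Our last result shows that this
coincidence characterizes classical time-frequency analysis.

\begin{tm}[Rigidity of the adjoint lattice]\label{tm:rigid}
Assume that some adjoint system $(T_j)_{j\in\bZ^{2d}}$ is a projective
unitary representation of $\bZ^{2d}$ and leaves $\cH^\infty$ invariant, and
that the series \eqref{eq:janssen} converges in the operator norm for all
$g,h\in\cH^\infty$. Then $G/Z$ is abelian. Thus $\pi$ factors through a
Heisenberg group.
\end{tm}

\begin{proof}
We compute the rank of the $K$-theory of the norm closure $\bar\cA$ in two
ways. We use the following theorem~\cite{ELPW,PR}. If $L$ is a lattice in a
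simply connected nilpotent Lie group $N$, and $c$ is a cocycle on $L$ that
is homotopic to the trivial one, then the rank of
$K_0\oplus K_1$ of $C^*(L,c)$ is the sum of the Betti numbers of
$L\backslash N$.

By Theorem~\ref{tm:quant}(i) all $T_j$ lie in $\cA$. The operators
$S_{g,h}$ with smooth $g,h$ span a dense subspace of $\bar\cA$, and by
assumption they lie in the closed span of the $T_j$. So the $T_j$ generate
$\bar\cA$. Since $\tau(T_j)=\delta_{j,0}$ and the canonical trace of a
noncommutative torus is faithful, $\bar\cA$ is isomorphic to
$C^*(\bZ^{2d},c)$ for some cocycle $c$. Every cocycle on $\bZ^{2d}$ is
homotopic to the trivial one, so the rank is $2^{2d}$.

Let $\cB$ be the norm closure of
$\{R\in\cR:R\delta_e\in\ell^1(\Lambda)\}$. This is the twisted group
$C^*$-algebra $C^*(\Lambda,\bar\sigma)$. Let $\mathcal E$ be the norm
closure of $\{C_g:g\in\cH^\infty\}$. We have
$\mathcal E\mathcal E^*\mathcal E\subseteq\mathcal E$, because
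$C_gT=C_{T^*g}$ for $T\in\cA$. The closed span of $\mathcal E^*\mathcal E$
is $\bar\cA$. The closed span of $\mathcal E\mathcal E^*$ is $\cB$, by
Lemma~\ref{lem:total} and the estimate $\|R\|\le\|R\delta_e\|_1$ on $\cR$.
Hence $\bar\cA$ and $\cB$ are Morita equivalent and have the same
$K$-theory.

The cocycle $\sigma$ comes from the central extension $G\to S$ by a vector
group, so it is the exponential of a real cocycle and is homotopic to the
trivial one. Thus the Betti numbers of $X$ add up to $2^{2d}$. By Nomizu's
theorem~\cite{Nom} they are computed by the Chevalley-Eilenberg complex of
$\fs$, whose total dimension is $2^{2d}$. Its differential must therefore
vanish, and $\fs$ is abelian. The quotient of $\fg$ by
$\fz\cap\ker\ell$ is then a Heisenberg algebra.
\end{proof}

\section*{Appendix}

We include the proof of Lemma~\ref{lem:trace}; compare~\cite{Bek,GHJ,RvV}.

(i) For $T\in\cN$ the operator $\int_X\alpha_{x\inv}(T)\,d\dot x$ commutes
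with $\pi(S)$, because $d\dot x$ is invariant under right translations. By
Schur's lemma it is a scalar, and testing with $u$ shows that the scalar is
$\tau(T)$. This proves \eqref{eq:mean}.

The state $\tau$ is normal, since it is given by the trace class operator
$v\inv\int_D\alpha_x(u\otimes u)\,dx$, where $D$ is a fundamental domain.
By \eqref{eq:orth}, the vectors $\pi(x)u$ span a dense subspace of $\cH$
whenever $x$ runs through a set of full measure. Hence $\tau(T^*T)=0$
implies $T=0$. Again by \eqref{eq:orth},
$$
\tau(T^*T)=\int_X\int_S|\langle T\pi(x)u,\pi(xy)u\rangle|^2\,dy\,d\dot x\,.
$$
The substitution $(x,y)\mapsto(xy,y\inv)$ preserves the measure and
replaces $T$ by $T^*$. So $\tau(T^*T)=\tau(TT^*)$, and $\tau$ is a trace.

(ii) We have
$|\langle T^*\pi(x)u,\pi(\lambda)g\rangle|
=|\langle\pi(\lambda\inv x)u,Tg\rangle|$. Apply \eqref{eq:weil} and then
\eqref{eq:orth}.

(iii) The operator $C_g$ is closed, because each of its coordinates is
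continuous. By (ii) with $T=\id$, its domain contains $\pi(x)u$ for almost
all $x$, so the domain is dense. The closed form $\|C_gf\|^2$ is invariant
under $\pi(\Lambda)$. Hence the spectral projections of $C_g^*C_g$ lie in
$\cN$. If $E_r$ is the one for $[0,r]$, then $C_{E_rg}=C_gE_r$ is bounded,
and $E_rg\to g$ as $r\to\infty$.

(iv) By \eqref{eq:weil} and \eqref{eq:orth},
$$
\tau(S_{g,h})=v\inv\int_S\langle\pi(x)u,g\rangle\,\langle h,\pi(x)u\rangle
\,dx=v\inv\langle h,g\rangle\,.
$$
Since $T^*S_{g,h}=S_{g,T^*h}$, this gives \eqref{eq:coef}.

\end{document}
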